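\documentclass[11pt,leqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Oh}{\mathcal{O}}

\title{The exact order of diffusion-reaction Strang splitting,\\ and second order on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For smooth diffusion-reaction problems with compatible Dirichlet data, Einkemmer and Ostermann bounded the error of their modified Strang splitting by $C\tau^2(1+|\log\tau|)$. We compute the global error of this scheme, and of the classical Strang splitting, up to a remainder of size $\tau^2$ in the maximum norm. The domain may be any bounded open set and the diffusion coefficients need only be measurable. At positive times no compatibility between initial and boundary data is required. The formula gives a necessary and sufficient condition for every order in $(1,2]$ in every $L^p$ norm. For the modified scheme it removes the logarithm in the smooth case and yields the sharp order $1+1/p$ in general. Finally, a single correction of the output, which costs $\Oh(|\log\tau|)$ elliptic solves, makes both schemes second-order accurate in the maximum norm on every such domain.
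\end{abstract}

\section{Introduction}

A diffusion-reaction equation is conveniently integrated by alternating between a linear parabolic problem and a family of decoupled ordinary differential equations. Strang splitting is the standard method of this kind. Its classical order is two, but in the presence of a boundary its order in the maximum norm usually drops to one \cite{HV,FOS}.

Einkemmer and Ostermann \cite{EO} removed this defect by moving a known source term from the reaction to the diffusion. Their main theorem bounds the error of the resulting scheme by
\begin{equation}\label{eq:EO}
C\tau^2(1+|\log\tau|).
\end{equation}
It requires smooth coefficients and a smooth initial value that satisfies two compatibility conditions. The correction was later extended to oblique boundary conditions and made cheaper \cite{EO2,EMO,BV}. Alonso-Mallo, Cano and Reguera \cite{ACR} modify the boundary values instead; see also \cite{AC}. By summation by parts they obtain order two in the maximum norm, provided that the elliptic operator can be applied in that norm twice to the solution and once to the reaction term. For sources that do not depend on the solution, second order is known with a Crank--Nicolson diffusion step \cite{BBV}, and third order up to a logarithm with complex steps and two correctors \cite{H}. To our knowledge, the published second-order results for nonlinear reactions all rely on spatial regularity that is lost at re-entrant corners or with rough coefficients.

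We study the scalar problem
\begin{equation}\label{eq:pde}
\partial_tu=Du+f(u),\qquad u|_{\partial\Omega}=b,\qquad u(0)=u_0,\qquad 0\le t\le T,
\end{equation}
without such regularity. Let $A$ be the elliptic operator $D$ with homogeneous Dirichlet conditions. Let $F(t)$ be the right-hand side of the reaction substep, evaluated at the exact solution. Our main result, Theorem~\ref{thm:main}, states that in the maximum norm
\begin{equation}\label{eq:intro}
u_n-u(t_n)=\tau\psi(\tau A)\bigl(F(t_n)-\e^{t_nA}F(0)\bigr)+\Oh(\tau^2),\qquad
\psi(\zeta)=\frac1\zeta-\frac1{2\sinh(\zeta/2)}.
\end{equation}
This holds for the modified and the classical scheme, on every bounded open set and with measurable coefficients. If $u_0$ violates the boundary condition, the remainder is $\Oh(\tau^2/t_n)$. The explicit term can be as large as $\tau$. The difficulty is to show that, when it is fed back through the nonlinearity, it contributes only $\Oh(\tau^2)$.

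Formula \eqref{eq:intro} has three consequences. First, subtracting the leading term at the output time restores order two in the maximum norm (Theorem~\ref{thm:corr}). Second, the order without this correction is determined exactly by the regularity of $F$ at the final time (Theorem~\ref{thm:iff}). Third, \eqref{eq:EO} improves to $C\tau^2$ in the maximum norm, with no boundary condition on $Du_0$. On arbitrary domains the bound is $C\tau^{1+1/p}$ in $L^p$ (Theorem~\ref{thm:mod}), and this exponent is sharp.

Several of our ideas have precedents. Expressing the error through a function of $\tau A$ is classical for linear problems \cite{OR}. Correcting only the output is the idea of processing, which goes back to Butcher \cite{B}. A change of variables was recently used against order reduction for one-dimensional linear Schr\"odinger equations \cite{BHV}. The proof uses the carr\'e du champ of a Markov generator \cite{BGL}, a norm modeled on the Kato class, and the principle that analyticity of a semigroup extends to interpolation spaces (see \cite{F}).

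The schemes are described in section~\ref{sec:method} and analyzed in section~\ref{sec:conv}. Sections~\ref{sec:1d} and~\ref{sec:2d} contain examples, treated analytically, that show the sharpness of the results.

\section{Description of the numerical method}\label{sec:method}

As in \cite{EO}, let $z(t)$ solve $Dz=0$ with boundary values $b(t)$, and put $\wt u=u-z$ and $\wt u_0=u_0-z(0)$. For $\sigma\in\{0,1\}$, problem \eqref{eq:pde} becomes
\begin{equation}\label{eq:abstract}
\begin{gathered}
\wt u'=A\wt u+g(t,\wt u)+k(t),\\
g(t,v)=f(v+z(t))-\sigma f(z(t)),\qquad k=\sigma f(z)-z'.
\end{gathered}
\end{equation}
We write $t_n=n\tau$, $s_n=t_n+\tau/2$ and
\[
F(t)=g(t,\wt u(t))=f(u(t))-\sigma f(z(t)).
\]

\begin{algorithm}[ht]
\caption{\quad One step of Strang splitting for \eqref{eq:pde}}\label{alg:strang}
\begin{enumerate}
\item Solve $v'=Av+k$ on $[t_n,s_n]$ with $v(t_n)=u_n-z(t_n)$.
\item Starting from $w_n(t_n)=v(s_n)$, solve on $[t_n,t_{n+1}]$ the equation $w_n'=g(t,w_n)$ if $\sigma=1$, or $w_n'=g(s_n,w_n)$ if $\sigma=0$.
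\item Solve $v'=Av+k$ on $[s_n,t_{n+1}]$ with initial value $w_n(t_{n+1})$.
\item Set $u_{n+1}=v(t_{n+1})+z(t_{n+1})$.
\end{enumerate}
\end{algorithm}

For $\sigma=1$, Algorithm~\ref{alg:strang} is the modified Strang splitting of \cite{EO}. For $\sigma=0$, the function $v+z$ solves the diffusion equation with boundary data $b$, and $w_n+z(s_n)$ solves $w'=f(w)$. This is the classical Strang splitting, in which $z$ never has to be computed.

When an approximation at time $t_n$ is wanted, \eqref{eq:intro} suggests returning
\begin{equation}\label{eq:hat}
\widehat u_n=u_n-\tau\psi(\tau A)\bigl(f(u_n)-\sigma f(z(t_n))\bigr).
\end{equation}
The time stepping continues from $u_n$ and is not affected. If $A$ is diagonalized by a fast Fourier transform, \eqref{eq:hat} costs as much as one diffusion step. For a general symmetric operator in divergence form, Algorithm~\ref{alg:corr} evaluates it to sufficient accuracy.

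\begin{algorithm}[ht]
\caption{\quad Correction of the output}\label{alg:corr}
\begin{enumerate}
\item Set $v_0=f(u_n)-\sigma f(z(t_n))$ and $m=\lceil2\log_2(1/\tau)\rceil$.
\item For $l=1,\dots,m$ solve $\bigl(I+\frac{\ii\tau}{2\pi l}A\bigr)v_l=v_{l-1}$.
\item Return $u_n+\frac\tau\pi\sum_{l=1}^m l^{-1}2^{-l}\operatorname{Im}v_l$.
\end{enumerate}
\end{algorithm}

\section{Convergence analysis}\label{sec:conv}

We regard \eqref{eq:abstract} as an equation in $L^\infty(\Omega)$. The norm of this space and the induced operator norm are denoted by $\|\cdot\|$, and $P_t=\e^{tA}$. We treat a rough and a smooth setting together.

\begin{assumption}\label{ass:op}
The set $\Omega\subset\mathbb R^d$ is bounded and open, and one of the following holds.
\begin{itemize}
\item[(R)] $D=\nabla\cdot a\nabla$, where the matrix $a(x)$ is measurable, real symmetric, bounded and uniformly positive definite. We put $V=H^1(\Omega)\cap L^\infty(\Omega)$.
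\item[(S)] The boundary is smooth, and $D$ is a uniformly elliptic second-order operator with real coefficients that are smooth on $\overline\Omega$, with $D1\le0$. We put $V=W^{2,q}(\Omega)$ for some finite $q>d$.
\end{itemize}
\end{assumption}

The sign condition in (S) is removed in Remark~\ref{rem:shift}. The boundary data are represented by functions $b(t)\in V$. The map $b(t)\mapsto z(t)$ is linear and bounded on $V$.

\begin{assumption}\label{ass:data}
We have $u_0\in V$ and $Du_0\in L^\infty(\Omega)$, and \eqref{eq:abstract} has a bounded mild solution on $[0,T]$. Moreover, one of the following holds.
\begin{itemize}
\item[(a)] $f\in C^2(\mathbb R)$, $b\in C^2([0,T];V)$ and $u_0-b(0)\in H^1_0(\Omega)$. We put $\gamma(t)=1$.
\item[(b)] $f\in C^3(\mathbb R)$ and $b\in C^4([0,T];V)$, with no relation between $u_0$ and $b$. We put $\gamma(t)=1/t$.
\end{itemize}
\end{assumption}

Only one derivative of $b$ is listed among the hypotheses in \cite{EO}, although the expansion of the reaction flow there uses two. Example~\ref{ex:b} shows that one is not enough, even for \eqref{eq:EO}.

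The domain $\mathcal D(A)$ consists of the $v\in V\cap H^1_0$ with $Dv\in L^\infty$. We use the following known properties:
\begin{gather}
\|(\zeta-A)^{-1}\|\le M/|\zeta|\qquad(\operatorname{Re}\zeta\ge0,\ \zeta\ne0),\label{eq:res}\\
0\le v\le1\ \Longrightarrow\ 0\le\lambda(\lambda-A)^{-1}v\le1\qquad(\lambda>0).\label{eq:markov}
\end{gather}
The second is the maximum principle. In case (S), $A$ is sectorial in $L^\infty$ \cite[Sect.~3.1]{L}, and its spectrum lies in the open left half-plane by the maximum principle. This gives \eqref{eq:res}. In case (R), the heat kernel has a Gaussian upper bound. Therefore $P_t$ is a bounded analytic semigroup of angle $\pi/2$ on $L^p(\Omega)$ for $1\le p<\infty$; see \cite{O} and \cite[Chaps.~6, 7]{O2}. Together with duality this gives
\begin{equation}\label{eq:resp}
\|(\zeta-A)^{-1}\|_{L^p\to L^p}\le C_\vartheta/|\zeta|\qquad(|\arg(-\zeta)|\ge\vartheta>0,\ 1\le p\le\infty).
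\end{equation}

\subsection{Reduction to a bounded operator}

We first replace $f$ by a compactly supported function of the same smoothness that agrees with $f$ on a neighborhood of a compact interval containing the values of $u$ and $z$. We shall see that for small $\tau$ this does not change the numerical solution.

Next, consider the Yosida approximation $A_\lambda=\lambda(J-I)$, where $J=\lambda(\lambda-A)^{-1}$. We have
\begin{equation}\label{eq:yos}
(\zeta-A_\lambda)^{-1}=\frac1{\lambda+\zeta}+\frac{\lambda^2}{(\lambda+\zeta)^2}\Bigl(\frac{\lambda\zeta}{\lambda+\zeta}-A\Bigr)^{-1},
\end{equation}
so $A_\lambda$ satisfies \eqref{eq:res} with constant $M+1$. We enlarge $M$ accordingly. For real $v\in V$ with $Dv\in L^\infty$, whatever its boundary values,
\begin{equation}\label{eq:dom}
|A_\lambda v|\le\|Dv\|-\|v\|A_\lambda1 .
\end{equation}
To see this, let $w=\|v\|\pm v$. The function $y=w-(\lambda-A)^{-1}(\lambda w\mp Dv)$ has nonnegative boundary values, and $(\lambda-D)y=-\|v\|D1\ge0$. Hence $y\ge0$. This says that $A_\lambda w\le\pm JDv\le\|Dv\|$, which proves \eqref{eq:dom}.

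Now replace $A$ by $A_\lambda$ in \eqref{eq:abstract} and in Algorithm~\ref{alg:strang}, keeping $z$ and $\wt u_0$ fixed. By \eqref{eq:yos} and dominated convergence in the Cauchy integrals, $\e^{tA_\lambda}\to\e^{tA}$ for $t>0$ and $\psi(\tau A_\lambda)\to\psi(\tau A)$ in operator norm as $\lambda\to\infty$. By Gronwall's inequality the exact solutions converge at each time. For fixed $\tau$, so do all substeps of the algorithm. It therefore suffices to prove estimates that are uniform in $\lambda$.

\emph{Up to the end of the proof of Theorem~\ref{thm:main} we work with $A_\lambda$ and write $A$ for it.} Constants $C$, including those implied by $\Oh(\cdot)$, do not depend on $\lambda$, $\tau$, $n$ or the time variables.

\subsection{A product estimate}

The operators $P_t$ and $G=(I-A)^{-1}$ are commuting positive contractions. Define
\[
\|v\|_{(1)}=\|v\|+\bigl\|G|Av|\bigr\|,\qquad
\|v\|_{(\theta)}=\inf\sum_j\|v_j\|^{1-\theta}\|v_j\|_{(1)}^\theta\quad(0\le\theta<1),
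\]
where the infimum is over all finite decompositions $v=\sum_jv_j$. These norms increase with $\theta$, and $\|v\|_{(0)}=\|v\|$. By construction, every linear operator $S$ satisfies $\|S\|_{(\theta)}\le\|S\|^{1-\theta}\|S\|_{(1)}^\theta$. Positivity and the identity $AG=G-I$ give
\begin{equation}\label{eq:basic}
\|P_t\|_{(1)}\le1,\qquad\|Gv\|_{(1)}\le3\bigl\|G|v|\bigr\|\le3\|v\|.
\end{equation}
The function $\kappa=-A1$ is nonnegative, and $G\kappa=1-G1\le1$. Thus \eqref{eq:dom} implies
\begin{equation}\label{eq:data}
\|\wt u_0\|_{(1)}+\|z(t)\|_{(1)}\le C.
\end{equation}

\begin{lemma}\label{lem:analytic}
There is $\vartheta<\pi/2$, depending only on $M$, with the following property. Let $\Sigma=\{|\zeta|\le1\}\cup\{|\arg(-\zeta)|\le\vartheta\}$. For $\theta\in\{0,\frac12,\frac34\}$ and $\varphi$ holomorphic near $\Sigma$,
\begin{equation}\label{eq:calc}
\|A^jP_t\|_{(\theta)}\le C_jt^{-j},\qquad
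\|\varphi(\tau A)\|_{(\theta)}\le C\sup_{\zeta\in\Sigma}|\zeta\varphi(\zeta)|.
\end{equation}
\end{lemma}

\begin{proof}
Define $\delta$ by $(M\delta)^{1-\theta}=\frac12$. For $\operatorname{Re}\zeta\ge0$, $\zeta\ne0$, let $\zeta'=\zeta+\delta|\zeta|$. The resolvent at $\zeta'$ has norm at most $M/|\zeta|$ in $\|\cdot\|$. By \eqref{eq:basic}, it has norm at most $1/(\delta|\zeta|)$ in $\|\cdot\|_{(1)}$. Hence $|\zeta'-\zeta|\,\|(\zeta'-A)^{-1}\|_{(\theta)}\le\frac12$, and a Neumann series gives $\|(\zeta-A)^{-1}\|_{(\theta)}\le1/(\delta|\zeta|)$. A second Neumann series extends the bound $C/|\zeta|$ to $|\arg(-\zeta)|\ge\vartheta$ for some $\vartheta<\pi/2$. Both estimates now follow from the Cauchy integral over $\partial\Sigma$.
\end{proof}

The next lemma replaces spatial regularity. It allows an integration by parts in the expression
\[
B_cv=G(c\,Av),
\]
in which a multiplier $c$ stands between $G$ and $A$.

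\begin{lemma}\label{lem:product}
For all $c,v\in L^\infty$,
\begin{equation}\label{eq:B1}
\|B_cv\|_{(1)}\le3\|c\|\,\|v\|_{(1)}.
\end{equation}
Let $w$ be real with $\|w\|_{(1)}\le L$, and let $\phi\in C^1(\mathbb R)$ be real with $|\phi|,|\phi'|\le L$. If $\phi\in C^2$, then
\begin{equation}\label{eq:chain}
\|\phi(w)\|_{(1)}\le C(1+\sup|\phi''|).
\end{equation}
If $c=\phi(w)$ with $\phi$ merely $C^1$, or if $c$ is a difference of two such functions, then
\begin{equation}\label{eq:B2}
\|B_cv\|\le C\|v\|_{(1/2)},\qquad\|B_cv\|_{(1/2)}\le C\|c\|^{1/2}\|v\|_{(3/4)}.
\end{equation}
The constants depend only on $L$.
\end{lemma}

\begin{proof}
Estimate \eqref{eq:B1} follows from \eqref{eq:basic}. For the rest, identify $L^\infty(\Omega)$ with the continuous functions on its Gelfand spectrum. By \eqref{eq:markov}, $Jv(x)=\int v\dd\mu_x$ with positive measures $\mu_x$, so that
\[
Av(x)=\lambda\int(v(y)-v(x))\dd\mu_x(y)-\kappa(x)v(x).
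\]
For real $v,w$, the carr\'e du champ $\Gamma(v,w)=A(vw)-vAw-wAv$ is therefore
\[
\Gamma(v,w)(x)=\lambda\int(v(y)-v(x))(w(y)-w(x))\dd\mu_x(y)+(\kappa vw)(x).
\]
It is pointwise positive semidefinite. Since $\|GA\|\le2$,
\begin{equation}\label{eq:energy}
\|G\Gamma(v,v)\|\le2\|v\|\,\|v\|_{(1)}.
\end{equation}
Taylor's formula under the integrals gives
\begin{gather*}
|A\phi(w)|\le L|Aw|+\tfrac12\sup|\phi''|\,\Gamma(w,w)+C\kappa,\\
\Gamma(\phi(w),\phi(w))\le L^2\bigl(\Gamma(w,w)+\kappa\bigr).
\end{gather*}
Applying $G$ proves \eqref{eq:chain}. It also gives $\|G\Gamma(\phi(w),\phi(w))\|\le C$, independently of $\phi''$.

Let $c=\phi(w)$ and let $v\ne0$ be real. Put
\[
\eps=(\|v\|/\|v\|_{(1)})^{1/2}\le1,\qquad \eta=(\|v\|\,\|v\|_{(1)})^{1/2}.
\]
Mollifying $\phi$ at scale $\eps$ produces $c_\eps=\phi_\eps(w)$ with $\|c-c_\eps\|\le C\eps$, $\|c_\eps\|_{(1)}\le C/\eps$ and $\|G\Gamma(c_\eps,c_\eps)\|\le C$. Write
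\[
cAv=(c-c_\eps)Av+A(c_\eps v)-vAc_\eps-\Gamma(c_\eps,v).
\]
After applying $G$, the first three terms are bounded by $C(\eps\|v\|_{(1)}+\|v\|+\|v\|/\eps)\le C\eta$. The last one is bounded by $C\eta$ because of \eqref{eq:energy} and
\[
2|\Gamma(c_\eps,v)|\le\eta\Gamma(c_\eps,c_\eps)+\eta^{-1}\Gamma(v,v).
\]
Thus $\|B_cv\|\le C\|v\|^{1/2}\|v\|_{(1)}^{1/2}$. By linearity this extends to complex $v$ and to differences of multipliers. Together with \eqref{eq:B1} it yields
\[
\|B_cv\|_{(1/2)}\le\|B_cv\|^{1/2}\|B_cv\|_{(1)}^{1/2}\le C\|c\|^{1/2}\|v\|^{1/4}\|v\|_{(1)}^{3/4}.
\]
Applying these two bounds to each term of a decomposition of $v$ gives \eqref{eq:B2}.
\end{proof}

\subsection{Regularity in time}

To avoid a logarithm, we measure regularity in time by second differences. Let $h$ be a vector- or operator-valued function on an interval, extended by zero, and let $\Delta_\delta h(s)=h(s+\delta)-h(s)$. We denote by $[h]_\theta$ the least $L$ such that, for all $\delta>0$,
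\[
\sup_s\|h(s)\|_{(\theta)}\le L,\qquad
\int_{\mathbb R}\|\Delta_\delta h\|_{(\theta)}^2\dd s\le L^2\delta,\qquad
\int_{\mathbb R}\|\Delta^2_\delta h\|_{(\theta)}\dd s\le L\delta.
\]
This norm is invariant under translation and reflection. By Minkowski's inequality, $[h_1*h_2]_0\le[h_1]_0\int\|h_2\|\dd s$. The product rule
\begin{equation}\label{eq:leib}
\Delta_\delta^2(h_1h_2)(s)=\Delta_\delta^2h_1(s)\,h_2(s+2\delta)+2\Delta_\delta h_1(s)\,\Delta_\delta h_2(s+\delta)+h_1(s)\,\Delta_\delta^2h_2(s),
\end{equation}
its analogue for first differences, and the Cauchy--Schwarz inequality give $[h_1h_2]_\theta\le4[h_1]_\theta[h_2]_\theta$.

Let $h$ be defined on $(0,t)$, $t\le T$, with $\|h\|_{(\theta)}\le C$. Then $[h]_\theta\le C$ if either $\|h'\|_{(\theta)}\le C$ or
\begin{equation}\label{eq:crit}
\|\Delta_\delta h(s)\|_{(\theta)}\le C\delta/s,\qquad
\|\Delta^2_\delta h(s)\|_{(\theta)}\le C(\delta/s)^{3/2}\qquad(\delta\le s<t-2\delta).
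\end{equation}
Indeed, the bounds in \eqref{eq:crit} integrate to the required size, and the other values of $s$ that contribute form a set of measure at most $5\delta$. Condition \eqref{eq:crit} holds in particular when $sh'$ and $s^2h''$ are bounded. It thus covers indicator functions of intervals and, by \eqref{eq:calc}, the functions $P_s$ and $s(I-A)P_s$ on $(0,T)$.

From now on $c(t)=f'(u(t))$.

\begin{lemma}\label{lem:reg}
For $0<t\le T$,
\[
\|u(t)\|_{(1)}+\|F(t)\|_{(1)}+\|F(0)\|_{(1)}+t\|u'(t)\|\le C,\qquad\|A\wt u(t)\|\le C\gamma(t).
\]
On $(0,T)$ we have $[sF'(s)]_0+[GF']_{1/2}\le C$. In case {\rm(a)}, also $[F']_0\le C$.
\end{lemma}

\begin{proof}
Put $\Phi=f(u)-z'$. This function is bounded, and $\wt u'=A\wt u+\Phi$. By \eqref{eq:data} and \eqref{eq:chain}, the bounds on $\|F\|_{(1)}$ follow from those on $\|u\|_{(1)}$. Note also that
\begin{equation}\label{eq:Fprime}
F'=c\,\wt u'+(c-\sigma f'(z))z'.
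\end{equation}

\emph{Case (a).} Here $\|A\wt u_0\|\le\|Du_0\|$ and
\[
\wt u'(t)=P_t\bigl(A\wt u_0+\Phi(0)\bigr)+\int_0^tP_{t-s}\Phi'(s)\dd s,\qquad\Phi'=c(\wt u'+z')-z''.
\]
Gronwall's inequality bounds $\wt u'$ and $\Phi'$, hence also $A\wt u$ and $\|u\|_{(1)}$. The convolution rule gives $[\wt u']_0\le C$. All other factors in \eqref{eq:Fprime} have bounded derivatives, so $[F']_0\le C$. The remaining bounds follow from the product rule and \eqref{eq:basic}.

\emph{Case (b).} Write $\wt u(t)=v(t)+tw(t)$, where
\[
v(t)=P_t\wt u_0,\qquad w(t)=\int_0^1P_{(1-x)t}\Phi(xt)\dd x.
\]
The derivation $E=t\,\mathrm d/\mathrm dt$ commutes with rescaling of time, and $E^jP_t$ is bounded by \eqref{eq:calc}. Suppose that $1\le j\le3$ and that $E^i\wt u$ is bounded for $i<j$. The chain rule gives $\|E^j\Phi\|\le C(1+\|E^j\wt u\|)$. Differentiating the formula for $w$ then yields
\[
\|E^j\wt u(t)\|\le C+C\int_0^t\|E^j\wt u(s)\|\dd s.
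\]
By Gronwall's inequality and induction, $E^ju$, $E^jF$ and $E^jw$ are bounded for $j\le3$, and $E^jc$ is bounded for $j\le2$. In particular $[sF']_0\le C$.

Let $y=(tw)'=w+Ew$. Then $A(tw)=y-\Phi$ is bounded. With \eqref{eq:basic}, \eqref{eq:data} and \eqref{eq:calc} this gives $\|u\|_{(1)}\le C$ and $\|A\wt u(t)\|\le C/t$.

Finally, $\wt u'=Av+y$, so \eqref{eq:Fprime} reads $F'=cAv+h$ with $h$, $Eh$ and $E^2h$ bounded. Hence $[Gh]_{1/2}\le3[h]_0\le C$. It remains to verify \eqref{eq:crit} for $H(s)=B_{c(s)}v(s)$. Let $\eta=\delta/s\le1$. We know that $\|v\|_{(1)}\le C$ and
\[
\|\Delta_\delta^jc(s)\|+\|\Delta_\delta^jv(s)\|_{(3/4)}\le C\eta^j\qquad(j=1,2).
\]
Expand the differences of $H$ as in \eqref{eq:leib}. Use \eqref{eq:B1} when no difference falls on $v$, and \eqref{eq:B2} otherwise. This gives
\[
\|H\|_{(1/2)}\le C,\qquad\|\Delta_\delta H\|_{(1/2)}\le C\eta,\qquad
\|\Delta_\delta^2H\|_{(1/2)}\le C(\eta^2+\eta^{3/2}+\eta^2).\qedhere
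\]
\end{proof}

\subsection{The global error}

To leading order, Strang splitting applies the midpoint rule to the variation-of-constants integral of $F$. We now compute the error of this quadrature. Let
\[
\psi_x(\zeta)=\frac{\e^{x\zeta}}{1-\e^\zeta}+\frac1\zeta .
\]
The singularity at zero is removable, and $\psi_{1/2}=\psi$. For $\frac12\le x\le2$, the functions $\zeta\psi_x(\zeta)$ are uniformly bounded on $\Sigma$. Since $\psi_x=\e^{x\zeta}+\psi_{x+1}$, Lemma~\ref{lem:analytic} gives $\|\psi_x(\tau A)\|_{(\theta)}\le C$ for $0\le x\le1$. The functions $\psi$ and $\chi=\psi_0-\frac12$ vanish at zero and are bounded on $\Sigma$. For $\psi^\circ=\psi/\zeta$ and $\chi^\circ=\chi/\zeta$ we therefore have
\begin{equation}\label{eq:circ}
\|\psi^\circ(\tau A)\|_{(\theta)}+\|\chi^\circ(\tau A)\|_{(\theta)}\le C\qquad(\theta=0,\tfrac12,\tfrac34).
\end{equation}

Define a $\tau$-periodic function by $\Psi(s_j+x\tau)=\tau\psi_x(\tau A)$ for $0\le x<1$ and $j\in\mathbb Z$. It has mean zero, jumps by $\tau I$ at each $s_j$, and satisfies $\Psi'=A\Psi-I$ in between. For $h\in C^1$, integrating the derivative of $s\mapsto P_{t-s}\Psi(s)h(s)$ over $[0,t]$ gives
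\begin{multline}\label{eq:quad}
\tau\sum_{0<s_j\le t}P_{t-s_j}h(s_j)-\int_0^tP_{t-s}h(s)\dd s\\
=\Psi(t)h(t)-\Psi(0)P_th(0)-\int_0^t\Psi(s)P_{t-s}h'(s)\dd s.
\end{multline}
For $h=F$, we denote the left-hand side by $Q(t)$ and the last integral by $R(t)$. Then
\begin{equation}\label{eq:Q}
\begin{aligned}
Q(t_n)&=\tau\psi(\tau A)\bigl(F(t_n)-P_{t_n}F(0)\bigr)-R(t_n),\\
Q(s_n)&=\tfrac\tau2F(s_n)+\rho(s_n)-R(s_n),
\end{aligned}
\end{equation}
where $\rho(s)=\tau\chi(\tau A)F(s)-\tau\psi(\tau A)P_sF(0)$. All sums below run over $j\ge0$.

\begin{lemma}\label{lem:R}
For $0<t\le T$ we have $\|R(t)\|\le C\gamma(t)\tau^2$ and $\|GR(t)\|_{(1/2)}\le C\tau^2$.
\end{lemma}

\begin{proof}
Since $\Psi$ has mean zero over every period, each bounded, compactly supported $h$ satisfies
\[
\int_{\mathbb R}\Psi(s)h(s)\dd s=-\frac1\tau\int_0^{\tau/2}\!\!\int_{\mathbb R}\Psi(s)\,\Delta_\delta^2h(s-\delta)\dd s\dd\delta.
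\]
The $(\theta)$-norm of the right-hand side is at most $C\tau^2[h]_\theta$. We combine this with Lemma~\ref{lem:reg} and the product rule. The choice $h(s)=P_{t-s}GF'(s)$ on $(0,t)$ bounds $GR(t)$. In case (a), the choice $h(s)=P_{t-s}F'(s)$ bounds $R(t)$. In case (b), we bound $tR(t)$ by choosing
\[
h(s)=tP_{t-s}F'(s)=P_{t-s}\,sF'(s)+(t-s)(I-A)P_{t-s}\,GF'(s).\qedhere
\]
\end{proof}

The defects $\rho(s_j)-R(s_j)$ may be of size $\tau$. Their accumulated effect through the linearized reaction is nevertheless of second order.

\begin{lemma}\label{lem:feedback}
If $t\in(0,T]$ is a multiple of $\tau/2$, then
\[
\Bigl\|\tau\sum_{s_j\le t}P_{t-s_j}\,c(s_j)\bigl(\rho(s_j)-R(s_j)\bigr)\Bigr\|\le C\tau^2.
\]
\end{lemma}

\begin{proof}
We use the smoothing estimate $\|P_rv\|\le Cr^{-1}\|Gv\|$ for $0<r\le T$.

Consider first the terms with $R$. By \eqref{eq:B2} and Lemma~\ref{lem:R},
\[
G(cR)=G(c\,GR)-B_c(GR)=\Oh(\tau^2).
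\]
Hence $\|P_{t-s}c(s)R(s)\|\le C\tau^2/t$ for $s\le t/2$. For $s>t/2$ the same bound follows from $\|R(s)\|\le C\tau^2/s$. There are at most $2t/\tau$ terms, so they contribute $\Oh(\tau^2)$.

Now let $h=c\rho$, so that $\|h\|\le C\tau$. We have $Gh(s)=\tau^2B_{c(s)}K(s)$ with
\[
K(s)=\chi^\circ(\tau A)F(s)-\psi^\circ(\tau A)P_sF(0).
\]
Let $0<s\le t$ and $\eta=(t-s)/t$. By Lemmas~\ref{lem:analytic} and~\ref{lem:reg},
\[
\|c(t)-c(s)\|+\|F(t)-F(s)\|+\|(P_t-P_s)F(0)\|\le C\eta.
\]
Since $F(s)$ and $P_sF(0)$ are bounded in $\|\cdot\|_{(1)}$, \eqref{eq:circ} gives $\|K(t)\|_{(3/4)}\le C$ and $\|K(t)-K(s)\|_{(3/4)}\le C\eta^{1/4}$. It follows from \eqref{eq:B2} that
\[
\|Gh(t)\|\le C\tau^2,\qquad\|G(h(t)-h(s))\|\le C\tau^2\eta^{1/4}.
\]
Consequently,
\[
\Bigl\|\tau\sum_{s_j\le t}P_{t-s_j}\bigl(h(s_j)-h(t)\bigr)\Bigr\|
\le C\tau^2t^{-1/4}\,\tau\sum_{s_j<t}(t-s_j)^{-3/4}\le C\tau^2.
\]
Finally, \eqref{eq:quad} for the constant function with value $h(t)$ gives
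\[
\tau\sum_{s_j\le t}P_{t-s_j}h(t)=\int_0^tP_sh(t)\dd s+\Oh(\tau^2).
\]
The integral equals $\bigl(I-P_t+\int_0^tP_s\dd s\bigr)Gh(t)$, which is $\Oh(\tau^2)$.
\end{proof}

We can now prove the main result. Its statement refers to the original $A$ and $f$.

\begin{theorem}[Global error of the classical and the modified Strang splitting]\label{thm:main}
Let Assumptions~\ref{ass:op} and~\ref{ass:data} hold, and let $\sigma\in\{0,1\}$. There are $\tau_0>0$ and $C$ such that, for $\tau\le\tau_0$ and $0<t_n\le T$, Algorithm~\ref{alg:strang} is well defined and
\[
\bigl\|u_n-u(t_n)-\tau\psi(\tau A)\bigl(F(t_n)-\e^{t_nA}F(0)\bigr)\bigr\|_{L^\infty(\Omega)}\le C\gamma(t_n)\,\tau^2.
\]
\end{theorem}

\begin{proof}
We first treat the reduced problem. Put $m_j=w_j(s_j)$ and $\eps_j=m_j-\wt u(s_j)$. As $f$ has been truncated, the first three derivatives of $w_j$ are bounded. Therefore
\begin{align*}
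w_j(t_{j+1})-w_j(t_j)&=\tau g(s_j,m_j)+\Oh(\tau^3),\\
m_j&=w_j(t_{j+1})-\tfrac\tau2g(s_j,m_j)+\Oh(\tau^2).
\end{align*}
Join the solutions of the linear substeps to a right-continuous function $U$. Then $U(t_n)=u_n-z(t_n)$ and $U(s_j)=w_j(t_{j+1})$, and $U$ jumps at $s_j$ by $w_j(t_{j+1})-w_j(t_j)$. Let $t$ be a positive multiple of $\tau/2$, not beyond the last grid point. The variation-of-constants formula gives
\begin{equation}\label{eq:U}
\begin{gathered}
U(t)-\wt u(t)=Q(t)+Z(t)+\Oh(\tau^2),\\
Z(t)=\tau\sum_{s_j\le t}P_{t-s_j}\bigl(g(s_j,m_j)-F(s_j)\bigr).
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{eq:eps}
\eps_n=Q(s_n)+Z(s_n)-\tfrac\tau2g(s_n,m_n)+\Oh(\tau^2).
\end{equation}
By \eqref{eq:Q} and Lemma~\ref{lem:R}, $Q(s_n)=\Oh(\tau)$. Since $g$ is bounded and Lipschitz continuous, we get $\|\eps_n\|\le C\tau+C\tau\sum_{j<n}\|\eps_j\|$. Gronwall's inequality yields $\eps_n=\Oh(\tau)$, and hence $Z(t)=\Oh(\tau)$.

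We may now linearize: $g(s_j,m_j)-F(s_j)=c(s_j)\eps_j+\Oh(\tau^2)$. By \eqref{eq:Q} and \eqref{eq:eps},
\[
\eps_j=\rho(s_j)-R(s_j)+Z(s_j)+\Oh(\tau^2).
\]
Insert both relations into the definition of $Z$ and apply Lemma~\ref{lem:feedback}. If $t$ is one of the $s_j$, the term $\tau c(t)Z(t)$ is $\Oh(\tau^2)$. We obtain
\[
\|Z(t)\|\le C\tau^2+C\tau\sum_{s_j<t}\|Z(s_j)\|.
\]
A second application of Gronwall's inequality gives $Z(t)=\Oh(\tau^2)$. The asserted estimate follows from \eqref{eq:U}, \eqref{eq:Q} and Lemma~\ref{lem:R}.

This estimate and the bound $\eps_j=\Oh(\tau)$ persist as $\lambda\to\infty$. Thus every argument of $f$ in the algorithm is either a value of $z$ or lies within $\Oh(\tau)$ of a value of $u$. For small $\tau$ the truncation of $f$ is therefore inactive.
\end{proof}

\begin{remark}\label{rem:shift}
If in case (S) we only have $D1\le\omega$, the theorem holds with $\psi(\tau(A-\omega))$ in place of $\psi(\tau A)$. Indeed, $\e^{-\omega t}\wt u$ solves an equation with operator $A-\omega$ and nonlinearity $\e^{-\omega t}g(t,\e^{\omega t}v)$. The multiplier $c$ is unchanged, while $F$ and $\Phi$ are multiplied by $\e^{-\omega t}$. Formula \eqref{eq:Fprime} gains only the term $\omega\e^{-\omega t}(c\wt u-F)$, which contains no time derivative. The proof then applies to $\e^{-\omega t}U$ and $\e^{-\omega s_j}m_j$. In particular, Theorem~\ref{thm:mod}(i) below needs no sign condition.
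\end{remark}

\subsection{Orders of convergence}

From here on $A$ is again the differential operator. The bounds \eqref{eq:calc} and \eqref{eq:circ} hold for it in $L^\infty$. In case (R), by \eqref{eq:resp}, they hold in every $L^p$ and with any angle $\vartheta\in(0,\pi/2)$. We note that
\begin{equation}\label{eq:initial}
\tau\psi(\tau A)P_tF(0)=\tau^2\psi^\circ(\tau A)AP_tF(0)=\Oh(\tau^2/t).
\end{equation}

\begin{theorem}[Convergence of the corrected output]\label{thm:corr}
Under the hypotheses of Theorem~\ref{thm:main}, the output \eqref{eq:hat} of either scheme satisfies
\[
\|\widehat u_n-u(t_n)\|_{L^\infty(\Omega)}\le C\tau^2/t_n,\qquad0<t_n\le T.
\]
In case {\rm(a)}, adding the known term $\tau\psi(\tau A)\e^{t_nA}F(0)$ to $\widehat u_n$ gives the uniform bound $C\tau^2$. In case {\rm(R)}, $\widehat u_n$ may be replaced by the result of Algorithm~\ref{alg:corr}.
\end{theorem}

\begin{proof}
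Theorem~\ref{thm:main} implies $u_n-u(t_n)=\Oh(\tau)$. The term subtracted in \eqref{eq:hat} is therefore $\tau\psi(\tau A)F(t_n)+\Oh(\tau^2)$. The first two claims follow from Theorem~\ref{thm:main} and \eqref{eq:initial}.

For the last claim we use Euler's transformation: for $|x|<1$,
\[
\sum_{j\ge1}\frac{(-1)^{j-1}}{j+x}=\int_0^1\frac{y^x\dd y}{1+y}
=\sum_{l\ge1}2^{-l}\int_0^1y^x(1-y)^{l-1}\dd y
=\sum_{l\ge1}\frac{2^{-l}}{l}\prod_{j=1}^l\frac1{1+x/j}.
\]
Put $\Pi_l^\pm(\zeta)=\prod_{j=1}^l\bigl(1\pm\frac{\ii\zeta}{2\pi j}\bigr)^{-1}$. The partial fraction expansion of $1/\sinh$ now gives, near zero,
\[
\psi(\zeta)=\sum_{j\ge1}(-1)^j\Bigl(\frac1{2\pi\ii j-\zeta}-\frac1{2\pi\ii j+\zeta}\Bigr)
=-\frac1{2\pi\ii}\sum_{l\ge1}\frac{2^{-l}}l\bigl(\Pi_l^+(\zeta)-\Pi_l^-(\zeta)\bigr).
\]
On $\Sigma$ with $\vartheta=\pi/4$, every factor of $\Pi_l^\pm$ has modulus at most $\sqrt2$, and the first is $\Oh(1/|\zeta|)$. Hence $|\zeta\Pi_l^\pm(\zeta)|\le C2^{l/2}$, and the expansion extends to $\Sigma$. By \eqref{eq:calc}, stopping after $m$ terms changes $\psi(\tau A)$ by $\Oh(2^{-m/2})=\Oh(\tau)$. Since $v_l=\Pi_l^+(\tau A)v_0$ and $\overline{v_l}=\Pi_l^-(\tau A)v_0$, the truncated sum is the one used in Algorithm~\ref{alg:corr}.
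\end{proof}

Without the correction, the order can be read off from a single function.

\begin{theorem}[Exact order]\label{thm:iff}
Let case {\rm(R)} and Assumption~\ref{ass:data} hold. Let $\sigma\in\{0,1\}$, $1\le p\le\infty$, $0<\beta\le1$ and $\tau=T/N$. Then
\[
\|u_N-u(T)\|_{L^p}=\Oh(\tau^{1+\beta})\qquad(N\to\infty)
\]
if and only if
\[
\|(I-\e^{\delta A})F(T)\|_{L^p}=\Oh(\delta^\beta)\qquad(\delta\to0).
\]
\end{theorem}

\begin{proof}
Let $v=F(T)$. By Theorem~\ref{thm:main} and \eqref{eq:initial}, the first condition is equivalent to $\|\psi(\tau A)v\|_{L^p}=\Oh(\tau^\beta)$. With $v_\tau=\tau^{-1}\int_0^\tau P_sv\dd s$ we have
\[
\psi(\tau A)v=\psi(\tau A)(v-v_\tau)+\psi^\circ(\tau A)(P_\tau-I)v.
\]
Hence, for any bounded $v$,
\begin{equation}\label{eq:direct}
\|\psi(\tau A)v\|_{L^p}\le C\sup_{\delta\le\tau}\|(I-P_\delta)v\|_{L^p}.
\end{equation}
This proves sufficiency. For necessity we use that closed balls of $L^p$ are closed under convergence in $L^2$, by Fatou's lemma.

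Let $\beta=1$ and $y_\tau=24\psi^\circ(\tau A)v$. By hypothesis $\|Ay_\tau\|_{L^p}\le C$, so $\|(I-P_\delta)y_\tau\|_{L^p}\le C\delta$. Since $\psi^\circ(0)=1/24$, the spectral theorem gives $y_\tau\to v$ in $L^2$. The claim follows.

Let $\beta<1$. The function $\psi^\circ$ has no zeros in the closed unit disc or on the negative real axis, because $\sinh(\zeta/2)\ne\zeta/2$ there for $\zeta\neq0$. In the sector $|\arg(-\zeta)|\le\pi/4$ we have $\zeta\psi(\zeta)\to1$ at infinity, so this sector contains only finitely many zeros. For small $\vartheta$, we may therefore apply \eqref{eq:calc} to $\varphi(\zeta)=\zeta^2\e^\zeta/\psi(\zeta)$. This gives
\[
\tau^2\|A^2P_\tau v\|_{L^p}\le C\|\psi(\tau A)v\|_{L^p}\le C\tau^\beta.
\]
For small $t$, choose $\tau=T/N$ in $[t/2,t]$ to obtain $\|A^2P_tv\|_{L^p}\le Ct^{\beta-2}$. One integration gives $\|AP_tv\|_{L^p}\le Ct^{\beta-1}$. A second gives $\|P_\delta v-P_\eps v\|_{L^p}\le C\delta^\beta$ for $0<\eps<\delta$. Now let $\eps\to0$.
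\end{proof}

\begin{theorem}[Convergence of the modified Strang splitting]\label{thm:mod}
Let $\sigma=1$, let Assumptions~\ref{ass:op} and~\ref{ass:data}{\rm(a)} hold, and let $\tau\le\tau_0$ and $0\le t_n\le T$.
\begin{itemize}
\item[\rm(i)] In case {\rm(S)},
\[
\|u_n-u(t_n)\|_{L^\infty}\le C\tau^2.
\]
The same holds for $D=\Delta$ on any bounded convex domain if $\nabla b$ and $\Delta b$ are bounded.
\item[\rm(ii)] In case {\rm(R)},
\[
\|u_n-u(t_n)\|_{L^p}\le C\tau^{1+1/p},\qquad1\le p\le\infty.
\]
\end{itemize}
Under Assumption~\ref{ass:data}{\rm(b)} these bounds hold for $t_n\ge t_*>0$, with $C$ depending on $t_*$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and \eqref{eq:initial}, it suffices to estimate $\tau\psi(\tau A)F(t)$. Here $t\in[0,T]$ in case (a), and $t\in[t_*,T]$ in case (b).

For these $t$, Lemma~\ref{lem:reg} bounds $y_\lambda=A_\lambda\wt u_\lambda(t)$ in $L^\infty$, where $\wt u_\lambda$ solves the reduced problem. Since $\wt u_\lambda(t)=A^{-1}y_\lambda-y_\lambda/\lambda$, a weak limit in $L^2$ shows that $\wt u(t)\in\mathcal D(A)$ and $\|Du(t)\|=\|A\wt u(t)\|\le C$.

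In case (S), $u(t)$ and $z(t)$ are then bounded in $W^{2,q}\subset W^{1,\infty}$. The function $F=f(u)-f(z)$ vanishes on the boundary, and $DF$ is bounded by the chain rule. Thus $\tau\psi(\tau A)F=\tau^2\psi^\circ(\tau A)AF=\Oh(\tau^2)$.

In case (R), $u(t)$ and $z(t)$ are bounded in $V$, and $F(t)\in H^1_0$. Put
\[
W=f'(u)Du+f''(u)\,a\nabla u\cdot\nabla u-f''(z)\,a\nabla z\cdot\nabla z.
\]
Let $w\in H^1_0\cap L^\infty$. Testing $Du$ with $f'(u)w$ and $Dz=0$ with $f'(z)w$ gives $\int a\nabla F\cdot\nabla w=-\int Ww$. Take $w=P_sy$ with $y\in L^\infty$, and integrate over $0<s<\delta$. By duality,
\begin{equation}\label{eq:W}
\|(I-P_\delta)F\|_{L^p}\le\delta\|W\|_{L^p}.
\end{equation}
We always have $\|W\|_{L^1}\le C$ and $\|(I-P_\delta)F\|\le C$. H\"older's inequality gives $\|(I-P_\delta)F\|_{L^p}\le C\delta^{1/p}$, and (ii) follows from \eqref{eq:direct}.

Finally, let $\Omega$ be convex, $D=\Delta$ and $v\in\mathcal D(A)$. Comparison with a quadratic barrier on a supporting slab gives $|v(x)|\le C\|\Delta v\|\operatorname{dist}(x,\partial\Omega)$. The interior gradient estimate then gives $\|\nabla v\|\le C\|\Delta v\|$. Applied to $\wt u$ and $z-b$, this shows that $W$ is bounded. We conclude by \eqref{eq:W} and \eqref{eq:direct} with $p=\infty$.
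\end{proof}

Part (i) covers the equations used in the experiments of \cite{EO}. These include initial values that violate the compatibility condition on $Du_0$, as well as problems on the square.

\section{Examples (1D)}\label{sec:1d}

We say that the order is \emph{exactly} $\beta$ if the error at time $T$ is $\Oh(\tau^\beta)$ but not $\Oh(\tau^{\beta+\eps})$ for any $\eps>0$.

\begin{example}[Classical Strang splitting]
Let $\Omega=(0,1)$, $D=\partial_x^2$ and $\sigma=0$. Suppose that Assumption~\ref{ass:data} holds and that $f(b(T))\ne0$ at one endpoint at least. Then $F(T)$ is the sum of a nonzero affine function $\ell$ and an element of $\mathcal D(A)$. By the method of images,
\[
(I-P_\delta)\ell(x)=\ell(0)\operatorname{erfc}\frac{x}{2\sqrt\delta}+\ell(1)\operatorname{erfc}\frac{1-x}{2\sqrt\delta}+\Oh(\delta).
\]
The $L^p$ norm of this function is comparable to $\delta^{1/(2p)}$. By Theorem~\ref{thm:iff}, the order in $L^p$ is exactly $1+1/(2p)$. The values $3/2$ and $5/4$ for $p=1,2$ were observed in \cite{EO}, where the upper bounds were derived with an arbitrarily small loss.
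\end{example}

\begin{example}[One time derivative of $b$ is not enough]\label{ex:b}
Let $\Omega=(0,\pi)$, $D=\partial_x^2$, $f(u)=u$, $u_0=0$, $T=1$ and $\sigma=1$. At both endpoints prescribe the $C^1$ function given by
\[
b(0)=0,\qquad b'(t)=\sum_{m\ge1}m^{-2}\sin(2\pi3^mt).
\]
Then $g(t,v)=v$ and $k=b-b'$. The coefficient $y=\frac12\int_0^\pi\wt u\sin x\dd x$ satisfies $y'=k$. Its numerical counterpart satisfies
\[
y_{n+1}=y_n+\int_{t_n}^{t_{n+1}}\e^{\xi(s)}k(s)\dd s,\qquad
\xi(s)=\frac\tau\pi\sum_{j\ge1}\frac{(-1)^{j+1}}j\sin\frac{2\pi js}\tau,
\]
where $\xi(s)$ is the difference between $s$ and the nearest grid point. For $\tau=3^{-l}=1/N$, orthogonality gives
\[
y(1)-y_N=\int_0^1\xi b'\dd s+\Oh(\tau^2)=\frac\tau{2\pi}\sum_{i\ge0}\frac{3^{-i}}{(l+i)^2}+\Oh(\tau^2).
\]
Along this sequence the error is at least a positive multiple of $\tau/|\log\tau|^2$.
\end{example}

\section{Examples (2D)}\label{sec:2d}

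The next example shows that Theorem~\ref{thm:mod}(ii) is sharp. In particular, the modified Strang splitting is not of order two on general domains.

\begin{example}[Order reduction at a corner]
In polar coordinates let $\Omega=\{0<r<1,\ 0<\theta<\Theta\}$ with $\Theta<2\pi$. For $\mu>0$ let
\[
D=\partial_r^2+r^{-1}\partial_r+\mu^2r^{-2}\partial_\theta^2,
\]
and assume that $\alpha=\mu\pi/\Theta<1$. This is case (R) with $a=e_r\otimes e_r+\mu^2e_\theta\otimes e_\theta$. Take
\[
f(u)=u^2,\qquad b=0,\qquad T=\tfrac12,\qquad u_0=J_\alpha(\nu r)\sin(\pi\theta/\Theta),
\]
where $\nu$ is the first positive zero of the Bessel function $J_\alpha$. Both $u_0$ and $Du_0=-\nu^2u_0$ vanish on the boundary, and the classical and the modified scheme coincide. We claim that \emph{the order in $L^p$ is exactly $1+\alpha+1/p$ whenever this number is less than two.}

Since $0\le u_0\le1$, comparison gives $0\le u\le2$. It then gives $\e^{-\nu^2T}u_0\le w\le\e^{2T}u_0$ for $w=u(T)\in\mathcal D(A)$. By Theorem~\ref{thm:iff}, it suffices to show that $\|(I-P_\delta)w^2\|_{L^p}$ is comparable to $\delta^{\alpha+1/p}$.

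\emph{Lower bound.} Positivity of the heat kernel gives $P_\delta(w^2)-2wP_\delta w+w^2P_\delta1\ge0$. As $\|(P_\delta-I)w\|\le C\delta$, it follows that
\[
(P_\delta-I)w^2\ge w^2(1-P_\delta1)-C\delta.
\]
The Dirichlet kernel is dominated by the kernel of $D$ on the whole plane. The latter has mass one and is at least $C^{-1}\delta^{-1}\exp(-C|x-y|^2/\delta)$ by \cite{A}. Integrating it over $\mathbb R^2\setminus\Omega$, which contains a cone with vertex $0$, shows that $1-P_\delta1\ge1/C$ for $r<\sqrt\delta$. For small $\delta$ we obtain $(P_\delta-I)w^2\ge\delta^\alpha/C$ on the set
\[
\sqrt\delta/2<r<\sqrt\delta,\qquad\Theta/3<\theta<2\Theta/3.
\]
The area of this set is proportional to $\delta$, which gives the lower bound.

\emph{Upper bound.} We have $w\le Cu_0\le Cr^{\alpha-1}\operatorname{dist}(x,\partial\Omega)$. The interior gradient estimate on the ball of radius $\operatorname{dist}(x,\partial\Omega)/2$ about $x$ gives $|\nabla w|\le Cr^{\alpha-1}$. Its constant is uniform because $a$ is smooth off the origin and homogeneous of degree zero. Let $\eta=\eta_0(r/\sqrt\delta)$, where $\eta_0$ is a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Then $\eta w^2\in\mathcal D(A)$. Moreover, $A(\eta w^2)$ is supported in $r\ge\sqrt\delta$ and bounded there by $Cr^{2\alpha-2}$. Since $\alpha+1/p<1$,
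\[
\|(I-P_\delta)w^2\|_{L^p}\le2\|(1-\eta)w^2\|_{L^p}+\delta\|A(\eta w^2)\|_{L^p}\le C\delta^{\alpha+1/p}.
\]
This proves the claim.

For the Laplacian and a corner of angle $3\pi/2$, the order in the maximum norm is thus exactly $5/3$. Letting $\mu\to0$ shows that the exponent $1+1/p$ cannot be increased for any $1<p\le\infty$. In all these cases the corrected output has order two in the maximum norm, by Theorem~\ref{thm:corr}.
\end{example}

\section{Conclusion \& Outlook}

At a fixed positive time, the error of Strang splitting for \eqref{eq:pde} equals $\tau\psi(\tau A)F(T)$ up to $\Oh(\tau^2)$ in the maximum norm. This term accounts for all order reduction, whether it is caused by boundary data, corners or rough coefficients. The modification of \cite{EO} makes it of second order in $L^1$ on every domain, and in the maximum norm for smooth problems. Subtracting it once gives second order in the maximum norm in general, with or without the modification.

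We have considered scalar equations, constant step sizes and exact partial flows. Systems whose components have different rough diffusion operators are not covered, since Lemma~\ref{lem:product} uses the same operator for the multiplier and for the function being multiplied. Variable step sizes and fully discrete schemes are also left open.

\end{document}
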